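# Validity and breakdown of the Luttinger liquid description of a weak quench in the XXZ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quench from the XX ground state to the spin-1/2 XXZ chain with small anisotropy $\Delta$, and determine the transverse correlation function rigorously for times up to $|\Delta|^{-2+\epsilon}$. For $1\ll t\ll1/|\Delta|$ it follows the Luttinger liquid prediction, with the equilibrium amplitude, up to a relative error $o(\Delta)$. At later times the prediction fails. Quartets of high-energy excitations produce a relative correction $-\Delta^2t\,\Phi^x(\ell/2t)$, where $\Phi^x$ is explicit and positive. They also make the magnetization fluctuations grow linearly in time. For the longitudinal correlator the Luttinger liquid form fails inside the light cone already at first order in $\Delta$, and we compute the oscillations that dominate it.

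## 1. Introduction

A global quench injects an extensive energy, so a low-energy theory has no obvious right to describe the subsequent evolution. For gapless chains the candidate theory is the Luttinger liquid (LL), whose quench dynamics was solved by Cazalilla and Iucci [1]. Their power laws agree well with simulations of lattice models [2, 3], including recent simulations of the particle number variance [4].

Collura, Calabrese and Essler [5] tested these predictions numerically for the spin correlations of the XXZ chain. The transverse correlator agreed very well, with a fitted amplitude close to its equilibrium value. The longitudinal one showed large oscillations inside the light cone, for which they proposed the frequency $2v$. They suggested that the difference is due to the Jordan–Wigner string in $S^x$.

The agreement is not expected to last. Exact diagonalization shows density fluctuations at small momenta that LL theory misses [6], and renormalization group and kinetic arguments predict a crossover to other behaviour [7]. The rigorous results known to us concern other settings: the non-local Luttinger model [8], slowly varying external fields [9], and equilibrium time correlations [10]. We know of no controlled calculation on the lattice that either establishes the LL quench formula for the spin correlators or locates its breakdown.

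Here we do both for weak quenches. The expansion around free fermions is that of [11]. Multiplets of quasiparticles created by a weak interaction were studied in [12], and the sign-flip mechanism behind our correction is familiar from the Ising chain [13]. What we add is the asymptotic evaluation of the first two orders, and a bound on the remainder that reaches far beyond the time $1/|\Delta|$.

### 1.1 The model and the quench protocol

The infinite chain is prepared in the ground state $\Omega$ of $H(0)$ and evolves with
$$H(\Delta)=\sum_j\big(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\big).$$
We study $C^\alpha(\ell,t)=\langle S^\alpha_0S^\alpha_\ell\rangle_t$ and the variance $\mathcal V(\ell,t)=\langle(\sum_{j=0}^{\ell-1}S^z_j)^2\rangle_t$. With $\mathcal X=|\ell^2-4v^2t^2|/(2vt\ell)^2$, the LL predictions are [1, 5]
$$C^x\simeq(-1)^\ell A^x\ell^{-1/2}\mathcal X^{(K^{-2}-1)/8},\tag{1}$$
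$$C^z\simeq-B^z\Big[\frac{1-K^2}{8\pi^2}\sum_\pm\frac1{(\ell\pm2vt)^2}+\frac{1+K^2}{4\pi^2\ell^2}\Big]+A^z\frac{(-1)^\ell}{\ell^2}\mathcal X^{(K^2-1)/2}.\tag{2}$$
Here $K=1-2\Delta/\pi+O(\Delta^2)$ and $v=1+2\Delta/\pi+O(\Delta^2)$. The amplitudes are not fixed by LL theory.

### 1.2 Results

At lowest order the quench creates two particles and two holes, with momenta
$$p_{1,2}=\pi+\kappa\pm r',\qquad h_{1,2}=\kappa\pm r,\qquad D=\{(\kappa,r,r'):|r|,|r'|<\tfrac\pi2-|\kappa|\}.$$
The domain $D$ is an octahedron. The energy and weight of a quartet are
$$E=2\cos\kappa\,(\cos r+\cos r'),\qquad d\mu=\frac{\sin^2r\sin^2r'}{\pi^3E^2}\,d\kappa\,dr\,dr',$$
and its velocities are $(v_1,\dots,v_4)=(\sin p_1,\sin p_2,\sin h_1,\sin h_2)$. Let $q(y)$ be the number of particles minus the number of holes with $y+v_a\in[0,2\zeta]$, and define
$$\Phi^x(\zeta)=\int_D d\mu\int_{\mathbb R}dy\,\big[1-(-1)^{q(y)}\big],\qquad\Phi^z(\zeta)=\int_D d\mu\int_{\mathbb R}dy\;q(y)^2.$$
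Both functions are positive, because the four velocities are almost everywhere distinct, and both are constant for $\zeta\ge1$. As $\zeta\to0$, $\Phi^x\sim16\mu(D)\zeta$ and $\Phi^z\sim8\mu(D)\zeta$, where $\mu(D)=(2\ln2-1)/2\pi^2$ (see the Appendix). Euler's constant is denoted by $\gamma$.

**Theorem 1.** *Fix $\epsilon,\zeta>0$. Let $\Delta\to0$ and $t\to\infty$ with $\ell/2t\to\zeta$ and $t\le|\Delta|^{-2+\epsilon}$. Then, for some constant $C$,*
$$\frac{C^x(\ell,t)}{C^x(\ell,0)}=1-\Delta^2t\,[\Phi^x(\zeta)+o(1)]+O(|\Delta|\ln^Ct),\tag{3}$$
$$\mathcal V(\ell,t)-\mathcal V(\ell,0)=\Delta^2t\,[\Phi^z(\zeta)+o(1)]+O(|\Delta|\ln^Ct).\tag{4}$$
*If moreover $\zeta\ne1$ and $\ell$ is even, then with $a^x=(\frac72-\gamma-5\ln2)/\pi$,*
$$\frac{C^x(\ell,t)}{C^x(\ell,0)}=(1+a^x\Delta)\,\mathcal X^{(K^{-2}-1)/8}-\Delta^2t\,\Phi^x(\zeta)+o(|\Delta|+\Delta^2t).\tag{5}$$

Thus (1) holds for $1\ll t\ll1/|\Delta|$. For $t\gg|\Delta|^{-1}\ln(1/|\Delta|)$ the new term exceeds the entire LL interaction effect, and no time-independent amplitude can absorb it. For $\Delta<0$ even the sign of the effect is then wrong: (1) predicts that $|C^x|$ exceeds its initial value, whereas it lies below it.

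For the longitudinal correlator we use the variables
$$g=\frac{\Delta}{1+2\Delta/\pi},\qquad\tau=(1+2\Delta/\pi)\,t.$$

**Theorem 2.** *For small $\Delta$, $\ell=O(t)$ and $1\ll t\le|\Delta|^{-2+\epsilon}$,*
$$C^z(\ell,t)=C^z(\ell,0)+gY^z(\ell,\tau)+O(g^2\tau\ln^C\tau+|g|e^{-\tau/2}),$$
$$Y^z=\frac{2(-1)^\ell}{\pi^3}\int_D\sin r\sin\ell r\,\sin r'\sin\ell r'\;\frac{1-\cos E\tau}{E}.\tag{6}$$
*Put $\zeta=\ell/2\tau$ and let $\tau\to\infty$.*

*(i) If $\zeta$ has a limit in $(1,\infty)$, then*
$$Y^z=\frac1{2\pi^3}\Big[\frac2{\ell^2}-\sum_\pm\frac1{(\ell\pm2\tau)^2}\Big]+\frac{(-1)^\ell}{\pi^3\ell^2}\Big[2\gamma+2\ln2-\ln\frac{\ell^2-4\tau^2}{4\tau^2\ell^2}\Big]+o(\tau^{-2}).$$
*This is the first order of (2), with $B^z=1$ and $2\pi^2A^z=1+4(\gamma+\ln2)\Delta/\pi$.*

*(ii) If $\zeta$ has a limit in $(0,1)$, then*
$$Y^z=\frac{\zeta^2}{(2\pi\tau)^{3/2}(1-\zeta^2)^{5/4}}\cos\Big[4\tau\big(\sqrt{1-\zeta^2}-\zeta\arccos\zeta\big)-\frac{3\pi}4\Big]+o(\tau^{-3/2}),$$
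*whereas the first order of (2) is $O(\tau^{-2}\ln\tau)$.*

*(iii) At fixed $\ell$,*
$$Y^z(\ell,\tau)-Y^z(\ell,\infty)=-\frac{1-(-1)^\ell}{4\pi^3\tau^2}+\frac{2(-1)^\ell\sin^2(\pi\ell/4)}{(\pi\tau)^{5/2}}\cos\Big(2\tau-\frac\pi4\Big)+O(\tau^{-3}).$$

For $t\le|\Delta|^{-1/4}$ the remainder in $C^z$ is smaller than the orders displayed in (i)–(iii). The amplitudes in (5) and (i) coincide to first order with the equilibrium amplitudes proposed in [14]. The proofs do not use those formulas.

### 1.3 Organization of the manuscript

Section 2 introduces the fermionic description, and Section 3 controls the remainder of the expansion. Sections 4 and 5 treat the transverse and longitudinal correlations. Section 6 discusses the results and their limits.

## 2. Fermionic description of the XXZ chain

We rotate every second spin by $\pi$ about the $z$ axis and apply the Jordan–Wigner transformation. The state $\Omega$ becomes the Fermi sea $|k|<\pi/2$. Let $P_-$ project onto these momenta and put $P_+=1-P_-$. Then $c_j=a_j+d_j^\dagger$, where $a=P_+c$ annihilates particles and $d=P_-c^\dagger$ annihilates holes. We write $b$ for either species. Each excitation has energy $\varepsilon(k)=|\cos k|$, and $H_0$ is the total excitation energy.

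Colons denote normal ordering relative to $\Omega$. Since $\langle c_j^\dagger c_{j+1}\rangle=1/\pi$, Wick's theorem gives
$$H(\Delta)=(1+2\Delta/\pi)(H_0+gU)+\text{const},\qquad U=\sum_j{:}n_jn_{j+1}{:}\,.$$
We therefore evolve with $H_0+gU$ for a time $\tau$. Let $U_{mn}$ be the part of $U$ with $m$ creators and $n$ annihilators, and set $U'=U_{31}+U_{22}+U_{13}$.

Throughout, $\tau$ is large and $\ell=O(\tau)$. The notation $A\prec B$ means $A\le C(\ln\tau)^CB$.

### 2.1 Interaction quench at first order

Let $Y_n$ be the $n$-th Taylor coefficient in $g$ of an expectation value $\langle\hat O\rangle$ at fixed $\tau$. With $c_k=\sum_je^{-ikj}c_j$, put
$$\mathcal O=\langle\Omega|\hat O\,c^\dagger_{p_1}c_{h_1}c^\dagger_{p_2}c_{h_2}|\Omega\rangle.$$
For $\hat O=n_0n_\ell$ one finds $\mathcal O=4(-1)^\ell\sin\ell r\sin\ell r'$ on $D$. The case $\ell=1$ shows that $U$ creates a quartet with amplitude $-4\sin r\sin r'$. The sum over distinct quartets of zero total momentum is $\int_Dd\kappa\,dr\,dr'/16\pi^3$. Hence, for Hermitian $\hat O$,
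$$Y_1=\frac1{2\pi^3}\,\mathrm{Re}\int_D\sin r\sin r'\,\frac{1-e^{-iE\tau}}E\,\mathcal O.\tag{7}$$
This gives (6). It also shows that $\mu$ is the momentum distribution, per site, of the vector $H_0^{-1}U\Omega$.

### 2.2 Phase-space estimates

Put $m(x)=\min(\tau,1/|x|)$. At fixed total momentum, any two excitations have energy $e(r)=2\sin R\cos r$, where the relative momentum ranges over $|r|<R\le\pi/2$. For a particle–hole pair $2R=|p-h|$, with momenta taken modulo $2\pi$. Uniformly in $R$ and $\omega$,
$$\int_{-R}^R\sin^2r\;m(e-\omega)\,dr\prec1,\tag{8}$$
$$\int_{-R}^Rm(e-\omega)\,dr\le C\min\big(\tau R,\sqrt{\tau/R}\big)\le C\tau^{2/3}.\tag{9}$$
For (8), use $|\sin r|\le\sin R$ and change variables to $e$. For (9), note that the set $|e-\omega|<y$ has measure at most $C\sqrt{y/R}$.

For four excitations with total momentum $Q$ and total energy $E$,
$$\int m(E-\omega)\,d^3k\prec1+\tau|Q|.\tag{10}$$
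To see this, write the energies as $\sin x_a$ with $x_a\in[0,\pi]$. At $Q=0$ we have $\sum x_a\in\pi\mathbb Z$. On each of the resulting polytopes, the only critical point of $\sum\sin x_a$ is a non-degenerate maximum with all $x_a$ equal. The density of states is therefore bounded. Shifting one momentum by $Q$ changes $E$ by at most $|Q|$, and hence $m$ by a factor of at most $1+\tau|Q|$.

## 3. Control of the time evolution

### 3.1 Method

We switch off the interaction outside a region of size $O(\tau)$. The expected number of excitations is then of order $g^2\tau\ll1$, and the wave function can be approximated in norm.

Let $\vartheta$ be smooth, compactly supported and equal to $1$ on $[-1,1]$. Replace $U$ by $\sum_j\vartheta(j/L){:}n_jn_{j+1}{:}$, and let $\hat O$ be supported in $[0,\ell]$. By the Lieb–Robinson bound [15] and Duhamel's formula, there is a $C_0$ with the following property. For $L\ge C_0\tau$, the replacement changes $\langle\hat O\rangle$ by at most $C|g|\|\hat O\|e^{-\tau}$, and it changes $Y_1$ and $Y_2$ by at most $C\|\hat O\|e^{-\tau}$. In this section $L=C_0\tau$, and $U$ denotes the cut-off interaction.

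Let $k_1,k_2$ be the momenta of the two $c^\dagger$ in $U$, let $k_3,k_4$ be those of the two $c$, and let $Q$ be the momentum transfer. The kernel of $U$ is bounded by
$$C\,\delta_L(Q)\,\Big|\sin\frac{k_1-k_2}2\,\sin\frac{k_3-k_4}2\Big|,\qquad\delta_L(Q)=\frac{L}{(1+L|Q|)^3}.\tag{11}$$

Let $\mathcal F_N$ be the space of states with at most $N$ excitations. Operator norms below are taken on $\mathcal F_N$, with $N$ arbitrary but fixed. The norm of a normal-ordered monomial is at most $C$ times the $L^2$ norm $\|\cdot\|_2$ of its kernel. We call a monomial *mixed* if it contains both creators and annihilators. Its norm is then also at most $C$ times the norm of its kernel as an operator from the annihilated to the created legs.

For a quartic kernel, let $\|\cdot\|_*$ be the largest operator norm over all splittings of its legs into two non-empty groups. Let $T$ be the creation operator whose kernel is that of $U_{40}$ divided by $E+1/\tau$. Then
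$$\|U_{mn}\|_*\le C,\qquad\|T\|_*\prec1,\qquad\|T\|_2\prec\sqrt L.\tag{12}$$
Indeed, fix $Q$ and the total momentum of one group. Two free momenta $k,k'$ remain, and $\iint(\varepsilon(k)+\varepsilon(k')+1/\tau)^{-2}\,dk\,dk'\prec1$. The bounds follow from $\int\delta_L\le C$ and $\int\delta_L^2\le CL$.

### 3.2 Growth of the perturbation series

**Lemma 1.** *There are real numbers $e_2,e_3$, polynomially bounded in $\tau$, such that the Taylor coefficients $\Psi_n(s)\in\mathcal F_{4n}$ of*
$$\Psi(s)=e^{-is(H_0+gU-g^2e_2-g^3e_3)}\Omega$$
*satisfy $\|\Psi_n(s)\|\prec\tau^{n/2}$ for $0\le s\le\tau$ and each fixed $n$.*

*Proof.* We combine a Schrieffer–Wolff transformation [16] with smoothing estimates in the spirit of Kato [17].

**Step 1: dressing.** Put $S=T-T^\dagger$, so that $\|S\|\prec\sqrt\tau$. We have $[S,H_0]=-\tilde U$, where $\tilde U=U_{40}+U_{04}-(T+T^\dagger)/\tau$. As formal power series in $g$,
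$$e^{gS}(H_0+gU)e^{-gS}=H_0+\sum_{n\ge1}g^nH_n,\qquad H_n=\frac{\mathrm{ad}_S^{\,n-1}(U-\tilde U/n)}{(n-1)!}.$$
Let $e_2,e_3$ be the vacuum expectation values of $H_2,H_3$, and subtract them from these operators. The factors $e^{\pm gS}$ contribute $\prec\tau^{k/2}$ at order $g^k$. It remains to bound the coefficients of the dressed propagator.

**Step 2: resolvents.** The coefficient of $g^n$ in that propagator is a sum, over $n_1+\dots+n_j=n$, of terms
$$\frac1{2\pi i}\oint dz\,e^{-isz}\,GH_{n_1}G\cdots H_{n_j}G,\qquad G=(z-H_0)^{-1}.$$
Choose $N$ so large that all intermediate states lie in $\mathcal F_N$. Take the contour to be a rectangle at distance $1/\tau$ from $[0,N]$.

With $\omega=\mathrm{Re}\,z$ and $\mathsf m=m(H_0-\omega)^{1/2}$, we have $|G|\le\mathsf m^2$, $|e^{-isz}|\le e$ and $\oint\|\mathsf m\psi\|^2|dz|\prec\|\psi\|^2$. It therefore suffices to prove, uniformly in $\omega$,
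$$\|\mathsf mH_n\mathsf m\|\prec\tau^{n/2}.\tag{13}$$
We will often use the trivial bound $\|\mathsf m\|^2\le\tau$.

**Step 3: $n=1$.** Here $H_1=U'+(T+T^\dagger)/\tau$, and the last term satisfies (13) by (12).

Let $B_j=a_ja_{j+1}$ or $d_jd_{j+1}$. By antisymmetry, its kernel contains the factor $\sin r$. Apply Plancherel's theorem in $j$, then Cauchy–Schwarz in $r$ together with (8). This gives
$$\sum_j\|B_j\mathsf m\psi\|^2\prec\|\psi\|^2.\tag{14}$$
Every term of $U_{31}$, and every single-species term of $U_{22}$, has the form $\sum_jB_j^\dagger Z_j$. Here $Z_j$ is quadratic and ends with an annihilator, so $\sum_j\|Z_j\psi\|^2\le C\|\psi\|^2$. Hence (13) holds for these terms and for their adjoints.

The remaining term scatters a particle–hole pair with parameter $R'$ into one with parameter $R$. Fix $Q$, the total momentum of the pair and the spectators, and estimate the Hilbert–Schmidt norm with the two factors $\mathsf m$ included.

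- If $R\le|Q|$, then $R'\le\frac32|Q|$, and (9) gives the bound $C\tau|Q|$.
- If $R>|Q|$, then $R/2\le R'\le3R/2$, and the product of sines in (11) is at most $CR$. This is trivial for $R>\pi/4$. Otherwise all four momenta lie within $3R$ of the same Fermi point. Now (9) gives $CR\sqrt{\tau/R}\le C\sqrt\tau$.

Integration against $\delta_L(Q)$ completes the case $n=1$.

**Step 4: $n=2$.** For every $n\ge2$, Wick's theorem gives
$$[S,U-\tilde U/n]=\text{const}+\text{mixed terms}-X-X^\dagger,\tag{15}$$
where $X$ is the pure creation operator with $X\Omega=U'T\Omega$. Up to adjoints, each mixed term consists of $T$ contracted on one, two or three legs with a quartic monomial that retains an annihilator. Its kernel is a product of two operators controlled by $\|\cdot\|_*$. Its norm is therefore $\prec1$.

Write $X=X_2+X_4+X_6$ according to the number of legs. By (12), $\|X\|_2\prec\sqrt\tau$. Since $\delta_L*\delta_L\le C\delta_L$ and $\int dk/(\varepsilon(k)+1/\tau)\prec1$, the kernels of $X_2$ and $X_4$ are $\prec\delta_L(Q)$.

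- $X_2$ creates a particle–hole pair, whose relative momentum has range $|Q|$. Hence $\|X_2\|_2^2\prec\int|Q|\delta_L^2\,dQ\le C$.
- By (10), $\|\mathsf mX_4\|^2\prec\int\delta_L^2\,(1+\tau|Q|)\,dQ\le C\tau$.
- $X_6$ is a sum of terms $\sum_jB_j^\dagger\tilde Z_j$, where $\tilde Z_j$ creates the vector $Z_jT\Omega$. By the dual of (14), $\|\mathsf mX_6\|\prec\|T\Omega\|\prec\sqrt\tau$.

These bounds give (13) for $n=2$.

**Step 5: $n\ge3$.** We claim that the commutator of $S$ with (15) is a constant plus an operator of norm $\prec\sqrt\tau$. This is clear for the mixed terms, so consider $[T^\dagger,X]$.

A contraction that leaves a leg of $T^\dagger$ free has $L^2$ norm at most $C\|T\|_*\|X\|_2\prec\sqrt\tau$. Contracting all legs of $T^\dagger$ with $X_4$ gives a constant. Contracting them with $X_6$ gives the operator that creates the two-excitation vector $T^\dagger U_{31}T\Omega$. For any two-excitation vector $\psi$ we have $U_{13}\psi=0$, and so
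$$|\langle\psi,T^\dagger U_{31}T\Omega\rangle|=|\langle[U_{13},T]\psi,T\Omega\rangle|\prec\sqrt\tau\,\|\psi\|.$$
Here we used that $[U_{13},T]$ consists of mixed terms and $X_2$. This proves the claim.

Constants commute with $S$, and $e_3$ has been subtracted. Hence $\|H_n\|\prec\tau^{(n-2)/2}$ for all $n\ge3$, which implies (13). ∎

**Proposition.** *Let $\hat O$ conserve $\sum_jS^z_j$, be supported in $[0,\ell]$, and have norm $O(\tau^2)$ on the full space. Suppose that, for each $N$, its matrix elements between unit vectors of $\mathcal F_N$ are $\prec1$. Then $|Y_2|\prec\tau$, and for $t\le|\Delta|^{-2+\epsilon}$,*
$$\langle\hat O\rangle=Y_0+gY_1+g^2Y_2+O\big(|g|^3\tau^{3/2}\ln^C\tau+|g|e^{-\tau/2}\big).\tag{16}$$

*Proof.* By Lemma 1, $\sum_{n\le M}g^n\Psi_n$ solves the Schrödinger equation up to a source of norm $\prec\tau^{C_1}(g^2\tau)^{(M+1)/2}$, with $C_1$ independent of $M$. By unitarity it differs from $\Psi(\tau)$ by at most $\tau$ times this amount. Since $g^2\tau\le C\tau^{-\epsilon/2}$, a large fixed $M$ makes the difference smaller than $\tau^{-2}(g^2\tau)^{3/2}$. The statement now follows from $|\langle\Psi_n,\hat O\Psi_{n'}\rangle|\prec\tau^{(n+n')/2}$ and the Lieb–Robinson estimate of Section 3.1. ∎

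## 4. Transverse correlation functions

### 4.1 The string operator

We have $C^x=\frac12(-1)^\ell\langle O\rangle$, where $O=c_0^\dagger\prod_{0<j<\ell}(1-2n_j)\,c_\ell$. The reflection $j\to\ell-j$ exchanges $O$ and $O^\dagger$, so (7) applies to $O$.

In any number-conserving Gaussian state, $\langle O\rangle=\frac12\det(2\langle c_j^\dagger c_k\rangle-\delta_{jk})$, with $0\le j<\ell$ and $1\le k\le\ell$. In the state $\Omega$ this matrix is $M=\chi\Sigma\chi'$. Here $\Sigma=P_--P_+$, and $\chi,\chi'$ are the indicators of the two index ranges. Its determinant is of order $\ell^{-1/2}$ [18]. We set
$$\hat O=\frac{O}{\langle O\rangle_0}={:}\exp\Big(\sum_{jk}W_{jk}c_j^\dagger c_k\Big){:}\,,\qquad W=2(M^{-1})^T.\tag{17}$$
The second equality holds because both sides have the same expectation in all such Gaussian states, and these states separate number-conserving operators.

The entries of $M$ are $2\sin(\pi x/2)/\pi x$ with $x=k-j\neq0$, and $0$ for $x=0$. So $M$ splits into two blocks, of sizes $n=\lceil\ell/2\rceil$ and $n=\lfloor\ell/2\rfloor$, with entries $(-1)^{b-a}/[\pi(b-a+\frac12)]$ for $0\le a,b<n$. The formula for the inverse of a Cauchy matrix gives the inverse block as $(-1)^{b-a}\pi\lambda_{ba}$, where
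$$\lambda_{ba}=\beta^{(n-1)}_b\beta^{(n-1)}_a\,\frac{(b+\frac12)(n-a-\frac12)}{b-a+\frac12},\qquad\beta^{(n)}_b=4^{-n}\binom{2b}b\binom{2n-2b}{n-b}.\tag{18}$$

We have $\beta_a^{(n-1)}\le C[(a+1)(n-a)]^{-1/2}$. Schur's test with this weight reduces to the sum $(b+1)\sum_a[(a+1)|b-a+\frac12|]^{-1}\le C\ln n$ and its mirror image. Thus $\|W\|\prec1$.

The trace norm of $[\chi,\Sigma]$ is $O(\ln\ell)$. Indeed, up to phases its blocks are sums of Hankel matrices $(x+y+1)^{-1}=\int_0^1z^xz^y\,dz$ with $0\le x<\ell$ and $y\ge0$. The rank-one integrand has norm at most $[\min(\ell,\frac1{1-z})/(1-z)]^{1/2}$. Now
$$W-2M=W(1-M^TM),\qquad1-M^TM=\chi'\Sigma(1-\chi)\Sigma\chi'$$
on the range of $\chi'$. It follows that $W-2\chi\Sigma$ has trace norm $\prec1$.

Writing (17) in terms of particles and holes, we obtain
$$\hat O=e^{F'^\dagger}\,\Gamma(\mathsf A)\,e^{F}.\tag{19}$$
Here $F$ and $F'$ annihilate pairs and have kernels of trace norm $\prec1$. The operator $\Gamma(\mathsf A)$ applies $\mathsf A$ to every excitation. Up to an operator of trace norm $\prec1$, $\mathsf A$ equals $P_\pm(1-2\chi)P_\pm$ on the two species. In particular, the Proposition applies to $\hat O$.

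### 4.2 First order: the Luttinger liquid

**Lemma 2.** *Let $\ell=2n$ and $\tau\to\infty$, with $\ell/2\tau\to\zeta\in(0,\infty)\setminus\{1\}$. Then*
$$Y_1=a^x+\frac1{2\pi}\ln\frac{|\ell^2-4\tau^2|}{4\tau^2\ell^2}+o(1).$$

*Proof.* **The form factor.** By (17), $\mathcal O=\det f(p_a,h_b)$ with $f(p,h)=\sum W_{jk}e^{ipk-ihj}$. Put $p=\frac\pi2+x$ and $h=\frac\pi2-y$ with $x,y\in(0,\pi)$, and write $x=\sigma+u$, $y=\sigma-u$. Then
$$f=2\pi i\,e^{ix}(1+e^{2i\sigma})\sum_{a,b}\lambda_{ba}e^{2i(bx+ay)}.$$
Extend $\lambda$ and $\beta$ by zero outside their ranges. From (18), for $0\le a,b\le n$, both
$$\lambda_{ba}-n\beta_b^{(n-1)}\beta_a^{(n)}\qquad\text{and}\qquad\lambda_{b-1,a-1}-n\beta_b^{(n)}\beta_{a-1}^{(n-1)}$$
equal $\beta_a^{(n)}\beta_b^{(n)}a(n-b)/(b-a+\frac12)$. Also $\sum_b\beta_b^{(n)}e^{2ibx}=e^{inx}P_n(\cos x)$, where $P_n$ is the Legendre polynomial. Summing the resulting identity gives $f=e^{i\ell\sigma}\tilde f$, with
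$$\tilde f=\frac{\pi n}{\sin\sigma}\Big[e^{i\sigma}P_n(\cos x)P_{n-1}(\cos y)-e^{-i\sigma}P_{n-1}(\cos x)P_n(\cos y)\Big].\tag{20}$$

In (7), antisymmetry allows us to replace the determinant by $2f(p_1,h_1)f(p_2,h_2)$. Momentum conservation reads $\sigma_1+\sigma_2=\pi$. We take $\sigma=\sigma_1<\pi/2$, at the cost of a factor $2$, and write $\pi-x_2=\sigma+u'$ and $\pi-y_2=\sigma-u'$. The Jacobian is $1$, and
$$E=2\sin\sigma\,(\cos u+\cos u'),\qquad\sin r\sin r'=-\tfrac12[\cos2\sigma+\cos(u+u')].$$
The reflection $(x,y)\to(\pi-x,\pi-y)$ conjugates $\tilde f$.

Finally, substitute $\sin u=\sin\sigma\sin\alpha$ and define $\psi$ by $\tilde f\,du=2\psi\,d\alpha$. Primes refer to $u'$, and $\langle\cdot\rangle$ now denotes the average over $\alpha,\alpha'\in(-\frac\pi2,\frac\pi2)$. Then
$$Y_1=-\frac2\pi\int_0^{\pi/2}\frac{d\sigma}{\sin\sigma}\big\langle w\,(1-\cos E\tau)\,\psi\bar\psi'\big\rangle,\qquad w=\frac{\cos2\sigma+\cos(u+u')}{\cos u+\cos u'}.\tag{21}$$
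Note that $|w|\le2/(\cos\alpha+\cos\alpha')$, which is integrable.

**Large $\ell\sigma$.** Define $\mathsf c$ and $\mathsf s$ by
$$P_{n-1}(\cos x)=\sqrt{\tfrac2{\pi n\sin x}}\big(\mathsf c\cos\tfrac x2+\mathsf s\sin\tfrac x2\big),\qquad P_n(\cos x)=\sqrt{\tfrac2{\pi n\sin x}}\big(\mathsf c\cos\tfrac x2-\mathsf s\sin\tfrac x2\big).$$
They are weighted Jacobi polynomials $P_{n-1}^{(0,1)}$ and $P_{n-1}^{(1,0)}$. By the uniform asymptotics in [19, Theorems 7.32.2 and 8.21.13],
$$\mathsf c=\cos(nx-\tfrac\pi4),\qquad\mathsf s=\sin(nx-\tfrac\pi4),\qquad\text{up to }O\big(\min(1,1/(n\sin x))\big).$$

By (20), $\psi$ is bilinear in the values of $(\mathsf c,\mathsf s)$ at $x$ and at $y$. Up to phases, its coefficients are $2/\cos u$ times
$$\cot\sigma\cos\tfrac x2\sin\tfrac y2,\quad\cot\sigma\sin\tfrac x2\cos\tfrac y2,\quad\cos\tfrac x2\cos\tfrac y2,\quad\sin\tfrac x2\sin\tfrac y2.$$
Each of these four numbers is at most $\cos u$, so $\psi$ is bounded. Since $\sin x\sin y=\sin^2\sigma\cos^2\alpha$, we obtain
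$$\psi=\psi_*+i\frac{\cos\sigma}{\cos u}e^{i\ell u}+O\big((\ell\sigma\cos^2\alpha)^{-1/4}\big),$$
where $\psi_*=\rho\cos\ell\sigma+i\sin\ell\sigma$ and $\rho=\cot\sigma\tan u$. The error term contributes $O((\ell\sigma)^{-1/4})$ to the average in (21).

To bound the term with $e^{i\ell u}$, discard the region $\cos\alpha<\delta$, at a cost $O(\delta^{1/2})$. On the rest, the amplitude of the $u$ integral has supremum and variation $O(\sigma^{-1}\delta^{-2})$. The phases are $\ell u$ and $\ell u\pm E\tau$. Either the first derivative is monotone and at least $\ell/2$, or $\sigma$ is bounded below and the second derivative is at least $c\tau\delta$ in modulus. Van der Corput's lemma gives $O((\ell\sigma)^{-1/2}\delta^{-5/2})$. With $\delta=(\ell\sigma)^{-1/6}$, the total is $O((\ell\sigma)^{-1/12})$.

Replacing $\psi$ by $\psi_*$ in the region $\sigma>\Lambda/\ell$ therefore changes $Y_1$ by $O(\Lambda^{-1/12})$.

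**Small $\ell\sigma$.** For $\sigma<\Lambda/\ell$, the factor $w(1-\cos E\tau)$ becomes independent of $\alpha$ and $\alpha'$, so only $\langle\psi\rangle$ matters. The real part of $\psi$ is odd in $\alpha$. For the imaginary part, use $P_n(\cos x)=J_0(nx)+o(1)$ and $\int_0^zJ_0(x)J_0(z-x)\,dx=\sin z$. The result is $\langle\psi\rangle=i\sin\ell\sigma+o(1)=\langle\psi_*\rangle+o(1)$.

Letting $\Lambda\to\infty$ after $\tau\to\infty$, we conclude that
$$Y_1=-\frac1\pi\int_0^{\pi/2}\frac{d\sigma}{\sin\sigma}\Big\langle w\,(1-\cos E\tau)\big[1+\rho\rho'-(1-\rho\rho')\cos2\ell\sigma\big]\Big\rangle+o(1).$$

**The logarithms.** Away from $\sigma=0$, all oscillating terms vanish by the Riemann–Lebesgue lemma. Near $\sigma=0$ we have $w\to1$, $\rho\to\sin\alpha$ and $E=4\sigma+O(\sigma^3)$. Write
$$(1-\cos E\tau)\cos2\ell\sigma=\tfrac12\sum_\pm[1-\cos(E\tau\pm2\ell\sigma)]-(1-\cos2\ell\sigma).$$
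All these phases are monotone near $\sigma=0$, because $\zeta\ne1$. Using $\int_0^z(1-\cos x)\,dx/x=\ln z+\gamma+o(1)$, we get
$$Y_1=-\frac1\pi\Big[\ln4\tau+\gamma+\mathcal I+\ln2\ell-\tfrac12\ln|16\tau^2-4\ell^2|\Big]+o(1),$$
$$\mathcal I=\lim_{\delta\to0}\Big[\ln\delta+\int_\delta^{\pi/2}\frac{\langle w(1+\rho\rho')\rangle}{\sin\sigma}\,d\sigma\Big].$$
The Appendix shows that $\mathcal I=4\ln2-\frac72$, which proves the lemma. ∎

### 4.3 Second order: physics beyond the Luttinger liquid

**Lemma 3.** *If $\ell/2\tau\to\zeta\in(0,\infty)$, then $|Y_1|\prec1$ and $Y_2/\tau\to-\Phi^x(\zeta)$.*

*Proof.* We use the cut-off interaction and let $L\to\infty$ at fixed $\tau$. We have $\Psi_1(s)=T_s\Omega$, where the kernel of $T_s$ is that of $U_{40}$ times $(e^{-iEs}-1)/E$. As in (12), $\|T_s\|_*\prec1$, uniformly in $L$ and in $s\le\tau$. Since $\Psi$ is normalized,
$$Y_2=\langle\Psi_1,(\hat O-1)\Psi_1\rangle+\langle\Omega,(\hat O-1)\Psi_2\rangle+\langle\Psi_2,(\hat O-1)\Omega\rangle.\tag{22}$$

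**The terms with $\Psi_2$.** Apply the singular value decomposition to $F$ and $F'$ in (19). The components of $(\hat O-1)\Omega$ and $(\hat O^\dagger-1)\Omega$ in $\mathcal F_8$ become combinations of Slater determinants $\Xi\perp\Omega$ with normalized orbitals $f_i$. The absolute values of the coefficients have sum $\prec1$. In particular $|Y_1|\prec\|T_\tau\|_*\prec1$.

Up to a multiple of $\Omega$,
$$\Psi_2=\tfrac12T_\tau^2\Omega-i\int_0^\tau e^{-i(\tau-s)H_0}\,U'T_s\Omega\,ds.$$
The overlap of $\Xi$ with the first term is at most $C\|T_\tau\|_*^2\prec1$. The vector $U_{13}T_s\Omega$ has a kernel bounded by $C_\tau\delta_L(p-h)$. It is therefore bounded in norm and concentrates on a null set, so it tends weakly to zero as $L\to\infty$.

Each term of $U_{31}$ and $U_{22}$ has the form $\sum_jb_j^\dagger b_{j'}^\dagger Z_j$ with $|j-j'|\le1$. The two displayed creators contract with two freely evolving orbitals $f_i,f_k$. What remains is the overlap of $Z_jT_s\Omega$ with the other orbitals. At least two legs of $T_s$ are attached to orbitals, so as a function of $j$ this overlap has $\ell^2$ norm at most $C\|T_s\|_*$.

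The modulus of $\int_0^\tau e^{is(e-e')}ds$ is at most $2m(e-e')$. Plancherel's theorem, Schur's test and (9) therefore give
$$\int_0^\tau ds\sum_j|f_i(j,s)f_k(j',s)|^2\le C\tau^{2/3}.$$
By Cauchy–Schwarz in $j$ and $s$, the last two terms of (22) are $\prec\tau^{5/6}$.

**The term with $\Psi_1$.** For every normalized orbital $f$ we have $\|b(f)\Psi_1\|\le C\|T_\tau\|_*\prec1$. Hence the terms of (19) that contain $F$ or $F'$ contribute $\prec1$, and so does the trace-class part of $\mathsf A$. What is left is
$$\sum_{x_1,\dots,x_4}|\Psi_1(x)|^2\Big[\prod_a\big(1-2\chi(x_a)\big)-1\Big].\tag{23}$$
Only configurations with some $x_a\in[0,\ell)$ contribute, so we may let $L\to\infty$ by dominated convergence in momentum space. The wave function then depends only on the relative coordinates. It equals $e^{-iE\tau}\phi-\phi$, where $\phi\in\ell^2(\mathbb Z^3)$ has momentum distribution $\mu$.

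Summing the bracket in (23) over translations gives $-\tau\Theta_{\ell/2\tau}(x/\tau)$, where
$$\Theta_\zeta(v_1,\dots,v_4)=\int dy\,[1-(-1)^{q(y)}].$$
This function is bounded, is Lipschitz in $\zeta$ and in the $v_a$, and vanishes when all $v_a$ coincide. Thus $\Theta^{1/2}\phi\to0$ in norm, and the static part $\phi$ drops out. Under the evolution $e^{-iE\tau}$ the position operator becomes $x+\tau\nabla E$. Hence $x/\tau$ converges in distribution to the relative velocities under $\mu$, and (23) divided by $\tau$ tends to $-\Phi^x(\zeta)$. ∎

Inserting Lemma 3 into (16) proves (3), since $|g|^3\tau^{3/2}\ln^C\tau=o(g^2\tau)$. Equation (5) follows from Lemma 2 and
$$\mathcal X^{(K^{-2}-1)/8}=1+\frac\Delta{2\pi}\ln\mathcal X+O(\Delta^2\ln^2t).$$

## 5. Longitudinal spin correlation functions

The operator $S_0^zS_\ell^z$ is bounded, so the expansion in Theorem 2 follows from the Proposition and (7). It remains to analyse (6).

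### 5.1 Behaviour outside the light cone

With $R=\frac\pi2-|\kappa|$,
$$\partial_sY^z(\ell,s)=\frac{4(-1)^\ell}{\pi^3}\,\mathrm{Im}\int_0^{\pi/2}I^2\,dR,\qquad I=-i\int_{-R}^R\sin r\;e^{i\ell r+2is\sin R\cos r}\,dr.$$
For $s\le\tau$ the phase has no stationary point. Repeated integration by parts gives, up to any inverse power of $\ell$,
$$I=-e^{is\sin2R}\sum_\pm\alpha_\pm e^{\pm i\ell R},\qquad\alpha_\pm=\frac{\sin R}{\ell\mp2s\sin^2R}+O(\ell^{-2}).$$
The corrections to $\alpha_\pm$ are smooth in $R$, with derivatives of the same order.

The two squares in $I^2$ again have no stationary point. The endpoint $R=\pi/2$ contributes
$$-\frac2{\pi^3}\big[(\ell-2s)^{-3}-(\ell+2s)^{-3}\big]+O(\ell^{-4})$$
to $\partial_sY^z$. Integration over $s$ gives the smooth term in (i).

In the cross term, the corrections to $\alpha_\pm$ contribute $O(\ell^{-3}s^{-1/2})$, which is negligible. The leading amplitude is
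$$\frac{\sin^2R}{\ell^2}+\frac{4s^2\sin^6R}{\ell^2(\ell^2-4s^2\sin^4R)}.$$
The first part contributes to $Y^z$
$$\frac{2(-1)^\ell}{\pi^3\ell^2}\int_0^{\pi/2}\frac{1-\cos(2\tau\sin\theta)}{\sin\theta}\,d\theta=\frac{2(-1)^\ell}{\pi^3\ell^2}\big[\ln4\tau+\gamma+o(1)\big].$$
In the second part, the endpoint $R=\pi/2$ contributes $-(-1)^\ell\pi^{-3}\ell^{-2}\ln(1-4\tau^2/\ell^2)$. The stationary point $R=\pi/4$ gives a term proportional to $e^{2is}$. This term and the remainder both integrate to $O(\ell^{-5/2})$. The sum proves (i).

### 5.2 Behaviour inside the light cone

Let $\mathsf a=\sin r\sin r'/E$. It is singular only at the six vertices of $D$. At distance $\varrho$ from a vertex, its $k$-th derivatives are $O(\varrho^{-1-k})$.

The time-independent part of (6) is $O(\ell^{-2}\ln\ell)$. To see this, remove smooth neighbourhoods of size $1/\ell$ around the vertices, at a cost $O(\ell^{-2})$, and integrate by parts once in $r$ and once in $r'$. The time-dependent part is
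$$\frac{2(-1)^\ell}{\pi^3}\,\mathrm{Re}\int_D\mathsf a\,e^{2i\tau\varphi},\qquad\varphi=\cos\kappa\,(\cos r+\cos r')+\zeta(r+r').$$
We split this integral with a smooth partition of unity.

*Vertices.* Near a vertex $D$ is a cone, and the radial derivative of $\varphi$ is bounded away from zero because $\zeta<1$. In polar coordinates $\varrho^2\mathsf a$ is smooth and vanishes at $\varrho=0$. The contribution is $O(\tau^{-2})$.

*The saddle point.* The only other place where $\nabla\varphi$ could vanish is $\kappa=0$, $r=r'=\arcsin\zeta$. With $z=\sqrt{1-\zeta^2}$, the Hessian there is $-\mathrm{diag}(2z,z,z)$, and
$$\mathsf a=\zeta^2/4z,\qquad2\tau\varphi=4\tau(z-\zeta\arccos\zeta)+\pi\ell.$$
Stationary phase gives the term displayed in (ii).

*The rest.* Integration by parts leaves $O(\tau^{-2})$ plus $\tau^{-1}$ times oscillatory integrals over the faces. On the face $r'=\pm R$ we have $\partial_r^2\varphi=-\sin R\cos r\ne0$. The critical points on this face satisfy $r=\pm(3R-\pi)$ and $\zeta=\mp\sin R\sin3R$, so there are finitely many. By van der Corput's lemma, their $\delta$-neighbourhoods contribute $O(\delta\tau^{-1/2})$, while the rest of the face contributes $O_\delta(\tau^{-1})$. The other faces follow by symmetry. The face integrals are thus $o(\tau^{-1/2})$, which proves (ii).

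### 5.3 Late times at fixed distance

At fixed $\ell$ the phase is $E\tau$, and the amplitude $\mathsf a\sin\ell r\sin\ell r'$ vanishes quadratically at $r=0$ and at $r'=0$. The contributions come from the vertices and from the critical points of $E$ restricted to the interior, the faces and the edges of $D$.

- Near the four vertices with $\kappa=0$, the density of states is $E^2/4$ in total and the amplitude is $\sin^2(\pi\ell/2)/E$. This gives the first term in (iii), with error $O(\tau^{-3})$. The other two vertices give $O(\tau^{-6})$.
- On the edges $|r|=|r'|=R$ we have $E=2\sin2R$, which is stationary at $R=\pi/4$. Integration by parts in $r$ and $r'$ gives $I^2\to-e^{2i\tau\sin2R}\sin^2\ell R/(\tau\sin R)^2$. Stationary phase in $R$ then yields the second term.
- Every other critical point has $r=0$ or $r'=0$. Those on the faces, at $R=\pi/3$, give $O(\tau^{-3})$. Those in the interior and on the edges $\kappa=0$ give $O(\tau^{-7/2})$.

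This completes the proof of Theorem 2.

The oscillation in (iii) has frequency $2v+O(\Delta^2)$ in $t$, as proposed in [5]. It comes from a hole at the bottom of the band and a particle at the top, accompanied by two excitations at the Fermi points. Band edges play a similar role in equilibrium dynamics [20]. At this order the envelope is algebraic, unlike the exponential used for the fits in [5].

### 5.4 Magnetization fluctuations

Write $\sum_{j=0}^{\ell-1}S_j^z=N_\chi+F+F^\dagger$, where $N_\chi=\sum_j\chi(j)(a_j^\dagger a_j-d_j^\dagger d_j)$. The kernel $P_-\chi P_+$ of $F$ has trace norm $\prec1$. Take
$$\hat O=1+(N_\chi+F+F^\dagger)^2-\mathcal V(\ell,0).$$
The Proposition applies to this operator. The bounds on $Y_1$ and on the $\Psi_2$ terms in Lemma 3 apply without change.

The terms $[F,F^\dagger]-\mathcal V(\ell,0)$ and $(P_\pm\chi P_\pm)^2-P_\pm\chi P_\pm$ are one-body operators of trace norm $\prec1$, and $\|F\Psi_1\|\prec1$. So, up to terms $\prec1$, the first term of (22) is (23) with the bracket replaced by
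$$[\chi(x_1)+\chi(x_2)-\chi(x_3)-\chi(x_4)]^2.$$
The last step of Lemma 3 then gives $Y_2/\tau\to\Phi^z(\zeta)$. This proves (4) and completes the proof of Theorem 1.

## 6. Conclusions

For weak quenches, the contrast observed in [5] is a statement about first order in $\Delta$. There the transverse correlator converges to the LL form, with the equilibrium amplitude. The longitudinal correlator does so only outside the light cone. Inside it, a $t^{-3/2}$ oscillation from high-energy modes dominates the LL terms.

At second order the Jordan–Wigner string works against LL theory. Each quartet that leaves an odd number of excitations between the two spins reverses the sign of their correlation. This effect grows linearly in time and overtakes the LL effect at $t\sim|\Delta|^{-1}\ln(1/|\Delta|)$. The same quartets add a linear term to the logarithmic variance studied in [4]. The leading correction is even in $\Delta$, which is consistent with the equal amplitude deviations reported in [5] for $\pm\Delta$.

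Our results are asymptotic as $\Delta\to0$ and give no numerical error bound at a value such as $\Delta=0.5$. They also stop short of the times $\Delta^2t\sim1$. We conjecture, but have not proved, that the correction exponentiates there to $\exp(-\Delta^2t\,\Phi^x)$. The stationary state would then have the transverse correlation length
$$\xi^{-1}\simeq8\mu(D)\Delta^2=\frac{4(2\ln2-1)}{\pi^2}\,\Delta^2,$$
in place of the LL power law.

## Appendix. Evaluation of the constants

**The mass of $\mu$.** Integrating over $\kappa$ and using the symmetry between $r$ and $r'$,
$$\mu(D)=\frac4{\pi^3}\int_0^{\pi/2}dr\,\sin r\cos r\int_0^r\frac{\sin^2r'\,dr'}{(\cos r+\cos r')^2}.$$
The inner integral equals $\frac12\tan r-r-\cot r\ln\cos r$. The outer integral then gives $\mu(D)=(2\ln2-1)/2\pi^2$.

**The constant $\mathcal I$.** Put $k=\cos\sigma$ and $\eta=\cos u=(\cos^2\alpha+k^2\sin^2\alpha)^{1/2}$. Dropping the terms that are odd in $\alpha$,
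$$\langle w(1+\rho\rho')\rangle=\Big\langle\frac1{\eta+\eta'}\Big[2k^2-1+\eta\eta'-\frac{k^2}{1-k^2}\,\frac{(1+\eta\eta')^2-(\eta+\eta')^2}{\eta\eta'}\Big]\Big\rangle.$$
Since $\langle(\eta^2+z^2)^{-1}\rangle=[(1+z^2)(k^2+z^2)]^{-1/2}$, the average of $\mathsf g=[(\eta^2+z^2)(\eta'^2+z^2)]^{-1}$ equals its value at $(\eta,\eta')=(1,k)$. Applying $\frac2\pi\int_0^\infty dz$ to $\mathsf g$, $z^2\mathsf g$ and $z^4\mathsf g-1$ shows that the same holds for
$$\frac1{\eta\eta'(\eta+\eta')},\qquad\frac1{\eta+\eta'},\qquad\frac{\eta\eta'}{\eta+\eta'}-\eta-\eta'.$$
Substituting these averages, and writing $s=\sin\alpha$, we find
$$\langle w(1+\rho\rho')\rangle-1=2\Big\langle\eta+\frac{k^2s^2}\eta\Big\rangle-3=2\Big\langle(1+s^2)\Big(\frac1\eta-1\Big)-\frac{2s^2(1-k^2)}\eta\Big\rangle.$$
The measure is $d\sigma/\sin\sigma=dk/(1-k^2)$, and
$$\int_0^1\frac{\eta^{-1}-1}{1-k^2}\,dk=-\ln\cos\alpha,\qquad\int_0^1\frac{dk}\eta=\frac{\operatorname{artanh}s}{s}.$$
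Finally, $\langle-(1+s^2)\ln\cos\alpha\rangle=\frac32\ln2+\frac14$ and $\langle s\operatorname{artanh}s\rangle=1$. Hence
$$\mathcal I=\ln2+2\big(\tfrac32\ln2+\tfrac14-2\big)=4\ln2-\tfrac72.$$

**Comparison with equilibrium.** Differentiating the amplitudes $A_0^x$ and $A_1^z$ of [14], in the form quoted in [5], at $\Delta=0$ gives
$$\pi\,\partial_\Delta\ln A_0^x=4-3\ln2-\int_0^\infty\Big(\frac{\coth s}{\cosh^2(s/2)}-\frac{e^{-2s}}s\Big)ds=\tfrac72-\gamma-5\ln2,$$
$$\pi\,\partial_\Delta\ln A_1^z=-4\ln2+4\int_0^\infty\Big(\frac1{\sinh s}-\frac{e^{-2s}}s\Big)ds=4(\gamma+\ln2).$$
These are the constants in (5) and in Theorem 2(i).
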